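# Spanning tree covers of minor-free graphs with O(log log n) trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $r$ and $\varepsilon>0$, we show that every connected, edge-weighted, $n$-vertex $K_r$-minor-free graph has $O(\log\log n)$ spanning trees such that each distance is preserved within a factor $1+\varepsilon$ in one of them. The best previous bound, due to Elkin and Shabat, was $O(\log^2 n)$. Even for planar graphs and arbitrary constant stretch, the best previous bound was $O(\log n)$. We also show that, for every fixed $\alpha>0$, a constant number of spanning trees achieves stretch $O(\log^{\alpha}n)$.

## 1. Introduction

A *spanning tree cover* of stretch $s$ for a connected weighted graph $G$ is a set of spanning trees of $G$ such that every pair $u,v$ has $d_T(u,v)\le s\,d_G(u,v)$ in one of the trees $T$. Its *size* is the number of trees.

### Previous results

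Gupta, Kumar and Rastogi [GKR] obtained stretch 3 and size $O(p\log n)$ for $p$-path-separable graphs. Elkin and Shabat [ES25] obtained stretch $1+\varepsilon$ and size $O(p\,\varepsilon^{-1}\log^2n)$. Both results apply to $K_r$-minor-free graphs, with $p$ depending only on $r$ [AG].

In December 2026, Elkin and Shabat [ES26] gave further tradeoffs for $K_r$-minor-free graphs. These include stretch $8+\varepsilon$ with $O(1/\varepsilon)^{r+1}\log n$ trees, and stretch $O(k)$ with $O(kr^{2+1/k}\log^2n)$ trees. For stretch $1+\varepsilon$, their paper lists the bound of [ES25] as the best known.

Covers of constant size are known for minor-free graphs if the trees need not be subgraphs. This holds for stretch $1+\varepsilon$ [C+23, C+24], and three such trees suffice for constant stretch [LPTT]. Spanning covers of constant size are known for graphs of bounded doubling dimension [C+25].

### New results

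Throughout, $G=(V,E)$ is a connected $K_r$-minor-free graph with positive edge lengths, $r\ge3$ and $n=|V|\ge4$. We write $\log$ for $\log_2$.

**Theorem 1.** There is an absolute constant $C$ such that, for every $0<\varepsilon\le1$, the graph $G$ has a spanning tree cover of stretch $1+\varepsilon$ and size at most
$$(Cr/\varepsilon)^r\cdot\log(2/\varepsilon)\cdot\log(\varepsilon^{-1}\log n).$$

**Theorem 2.** For every integer $t\ge1$, the graph $G$ has a spanning tree cover of size at most $2^{r-2}t$ and stretch $2^{O(r)}(\log n)^{2(r-2)/t}$.

For fixed $r$ and $\varepsilon$, the comparison is as follows.

| Stretch | Previous size | New size |
|---|---|---|
| $1+\varepsilon$ | $O(\log^2n)$ [ES25] | $O(\log\log n)$ |
| $O(1)$ | $O(\log n)$ [GKR, ES26] | $O(\log\log n)$ |

Storing a lowest-common-ancestor structure [HT] and the root distances for each tree gives a path-reporting distance oracle of stretch $1+\varepsilon$. It uses $O(n\log\log n)$ words and has query time $O(\log\log n)$, plus the time to output the path. The corresponding bounds in [ES25] are $O(n\log^2n)$ and $O(\log n)$.

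Graphs that are $p$-path-separable under all weightings form a minor-closed class [DG]. This class excludes $K_{4p+1}$, because under unit weights $p$ shortest paths remove at most $2p$ of its vertices. So Theorem 1 applies to these graphs with $r=4p+1$.

The dependence on $r$ and $\varepsilon$ in Theorem 1 is worse than in [ES25], so the earlier bounds remain better when $r$ or $1/\varepsilon$ grows quickly with $n$. We do not settle whether a constant number of spanning trees can achieve stretch $1+\varepsilon$.

### Method and credit

One logarithm in [ES25] is the depth of a separator recursion. The other arises because two distance scales share a tree only if they differ by a factor polynomial in $n$. We avoid the separator recursion, and we let scales share a tree when they differ by a *polylogarithmic* factor. There are three steps.

1. Section 3 builds $2^{r-2}$ hierarchies of partitions whose parts have small induced diameter. It uses the annulus chopping of [KPR, AGMW]. An additional convexification step, based on the random shifts of [MPX], keeps the clusters at one scale apart.
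2. Section 4 inserts levels whose cluster centers lie near all short paths. It adapts the buffered cop decomposition of [C+24], and its use for covers in [Fil], so that a given finer partition is respected.
3. Section 5 turns a hierarchy into a constant number of spanning trees. As in [C+25], each cluster inherits one shortest path, its highway, which it must keep. Different trees inherit different highways, and a cluster may have to serve arbitrarily many pairs. We handle this using the bounded VC-dimension of balls [CEV, BT].

Lemma 3 below is related to the cluster aggregation problem of [B+12, B+23], and its proof uses marking in the style of [Luby]. The only result used without proof in Theorems 1 and 2 is the Sauer–Shelah lemma.

### Notation

We identify a vertex set $X$ with the induced subgraph $G[X]$. Its metric is $d_X$, and $B_X(A,t)$ is the set of vertices within distance $t$ of $A$ in $X$. We omit the subscript when $X=V$. **The diameter of $X$ is always measured in $d_X$.**

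The length of a path $P$ is $\ell(P)$, and a path may be a single vertex. A *$K_k$-model* consists of $k$ disjoint, connected, pairwise adjacent vertex sets, called its branch sets. Fix
$$L=\lceil200\ln^2n\rceil .$$

## 2. Two lemmas for arbitrary graphs

The lemmas in this section hold in every weighted graph with at most $n$ vertices.

**Lemma 3 (lanes).** Let $Y$ be a vertex set partitioned into *cells* of diameter at most $\rho$. Let $\emptyset\ne Z\subseteq S\subseteq Y$, where $S$ is a union of cells, and let $t\ge0$. There are sets $S=S_0\subseteq S_1\subseteq\dots\subseteq S_L\subseteq Y$ with $B_Y(Z,t)\subseteq S_L$, and paths called *lanes*, each belonging to one of the rounds $1,\dots,L$, such that:

1. The set $S_j\setminus S_{j-1}$ is the union of the cells met by the lanes of round $j$. No cell is met by two lanes.
2. Each lane of round $j$ extends by one edge, its *exit*, to an initial segment of a shortest path in $Y$ from a vertex of $B_Y(Z,t)$ to $Z$. The exit ends in $S_{j-1}$.

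*Proof.* For each $x\in B_Y(Z,t)$ fix a shortest path in $Y$ from $x$ to $Z$. Let $Q_x$ be its longest initial segment avoiding the current set $S_j$. Call $x$ *live* if $Q_x$ is nonempty. Call live vertices $x,y$ *rivals* if $Q_x$ and $Q_y$ meet a common cell; in particular, a live vertex is its own rival. The *degree* of a vertex is its number of rivals. Degrees never increase as $S_j$ grows.

Suppose all degrees are at most $D$, where $D\ge1$. Call a vertex *heavy* if its degree exceeds $D/2$. Mark each live vertex independently with probability $1/(2D)$. The lanes of the next round are the paths $Q_y$ for which $y$ is marked and no other rival of $y$ is marked. They satisfy 1 and 2.

Let $x$ be heavy. Order its rivals $y$ by the first vertex of $Q_x$ that lies in a cell met by $Q_y$, breaking ties arbitrarily. Let $A$ consist of the first $\lceil D/2\rceil$ rivals. If $Q_y$ becomes a lane for some $y\in A$, then all remaining rivals of $x$ precede $y$, so $x$ is no longer heavy.

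For $y\in A$, consider the event that $y$ is the only marked vertex among $A$ and the rivals of $y$. Its probability is at least
$$\frac1{2D}\Big(1-\frac{3D/2}{2D}\Big)=\frac1{8D}.$$
These events are disjoint for different $y\in A$. So $x$ stops being heavy with probability at least $1/16$, and some outcome eliminates at least a $1/16$ fraction of the heavy vertices.

After $\lfloor16\ln n\rfloor+1$ such rounds, all degrees are at most $D/2$. Start with $D=n$ and halve $\lfloor\log n\rfloor+1$ times. This takes at most $L$ rounds and leaves no live vertex. ∎

We use the lemma as follows. Put $h=d_Y(Z,\cdot)$. A vertex $v\in S_L\setminus S$ has $h(v)\le t+\rho$. Its *itinerary* jumps within its cell to a vertex of the lane meeting that cell, follows the lane and its exit, and repeats until it reaches a vertex $v'\in S$.

There are at most $L$ jumps, and each increases $h$ by at most $\rho$. Each traversed edge decreases $h$ by its length. Hence the traversed edges have total length at most
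$$h(v)-h(v')+L\rho. \tag{1}$$
For $v\in S$ the itinerary is empty and $v'=v$.

**Lemma 4 (convexification).** Let $H$ be a connected graph, $A\subseteq V(H)$ and $s>0$. There is a set $A'$ with $A\subseteq A'\subseteq B_H(A,Ls)$ such that all $x,y\in A'$ with $d_H(x,y)\le s$ satisfy $d_{A'}(x,y)\le Ls$.

*Proof.* Put $k=\lceil6\ln n\rceil$, $\lambda=4ks$ and $R=2\lambda\ln n$. Then $2(R+ks)\le Ls$.

Give each vertex $c$ an independent exponential variable $\xi_c$ of mean $\lambda$. Define
$$f_c(v)=\xi_c-d_H(c,v),\qquad g_c(v)=\max_{c'}f_{c'}(v)-f_c(v).$$
Each $g_c$ is nonnegative and 2-Lipschitz. It does not increase along a shortest path towards $c$.

We claim that, with positive probability, both of the following hold:

- (i) $\xi_c\le R$ for all $c$;
- (ii) for each $v$, at most $k$ vertices $c$ have $g_c(v)\le\lambda$.

Property (i) fails with probability at most $n\cdot n^{-2}$. For (ii), assume $|V(H)|>k$ and fix $v$. Condition on which $k$ vertices have the largest values $f_c(v)$, and on all the other values. Let $b$ be the largest of those other values. The top $k$ values are now independent, each conditioned to exceed $b$. By memorylessness, each exceeds $b+\lambda$ with probability at least $1/e$. If (ii) fails at $v$, none of them does, which has probability at most $(1-1/e)^k\le n^{-2}$. The total failure probability is at most $2/n<1$. Fix an outcome satisfying (i) and (ii).

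We build $A'$ by adding paths. When a vertex $x$ is first added, it receives a permanent nonempty label $\Lambda(x)\subseteq B_H(A,R)$. With $j=|\Lambda(x)|$, we maintain
$$j\le k,\qquad g_c(x)\le2(j-1)s,\qquad d_{A'}(x,c)\le R+(j-1)s\qquad(c\in\Lambda(x)). \tag{2}$$

First, for each $a\in A$, choose $c$ with $g_c(a)=0$. Since $f_c(a)\ge f_a(a)\ge0$, we have $d_H(a,c)\le R$. Add a shortest $a$–$c$ path and label its new vertices $\{c\}$. This satisfies (2).

Next, suppose $x,y\in A'$ have disjoint labels and $d_H(x,y)\le s<d_{A'}(x,y)$. Add a shortest $x$–$y$ path of $H$ and label its new vertices $\Lambda(x)\cup\Lambda(y)$. The new label is strictly larger than both old labels, so the last two inequalities of (2) hold. Its size is at most $2k$, so $g_c\le\lambda$ at each new vertex for every $c$ in the label. By (ii), its size is therefore at most $k$.

Repeat this while possible. Each repetition adds a vertex, so the process stops. At the end, any $x,y\in A'$ with $d_H(x,y)\le s$ either have $d_{A'}(x,y)\le s$ or share a label element. In the latter case (2) gives $d_{A'}(x,y)\le2(R+ks)$. Finally, (2) gives $A'\subseteq B_H(A,2R+ks)$. ∎

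## 3. Separated covers and hierarchies

**Lemma 5.** For every $\Delta>0$ there are $2^{r-2}$ families of subsets of $V$ such that:

1. every set has diameter at most $8^{r-1}\Delta$;
2. distinct sets of one family are at distance greater than $\gamma=\Delta/(2L)^{r-2}$ in $G$;
3. every ball $B(v,\Delta)$ lies in one of the sets.

*Proof.* Delete all edges longer than $\Delta$. This preserves all distances that are at most $\Delta$ and decreases no diameter. So it suffices to work in the resulting graph, which may be disconnected.

For $t=0,\dots,r-2$ we construct $2^t$ pairs $(W,U)$ with $U\subseteq W\subseteq V$, such that the sets $U$ cover $V$. With $F=8^t\Delta$ and $s=(2L)^t\gamma$, each pair will satisfy:

- (a) $B(u,\Delta)\subseteq W$ for all $u\in U$.
- (b) If $x,y\in W$ and $d(x,y)\le\gamma$, then $d_W(x,y)\le s$.
- (c) $W$ has no $K_{r-t}$-model in which every branch set contains a ball $B_W(u,F)$ with $u\in U$.

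For $t=0$ take $(V,V)$.

*The inductive step.* Let $t\le r-3$, so that $Ls\le\Delta\le F$. We replace $(W,U)$ by two pairs. Treat separately each component $H$ of $W$ that meets $U$. Choose $z\in U\cap H$ and put $h=d_H(z,\cdot)$. For integers $a\ge0$ define the following subsets of $H$:
$$U_a=U\cap\{6aF\le h<(6a+6)F\},\qquad A_a=\{(6a-1)F\le h\le(6a+7)F\}.$$
Apply Lemma 4 in $H$ to $A_a$ and $s$, obtaining $A'_a\subseteq B_H(A_a,F)$.

Put $W_0=A'_0$. For $a\ge1$, consider the components of $\{h<(6a-1)F\}\setminus A'_a$. Since edges have length at most $F$, these are also components of $H\setminus A'_a$. Let $Z_a$ be the one containing $z$, and let $W_a$ be the union of $A'_a$ with all the others. The set $Z_a$ contains the connected set $\{h<(6a-2)F\}$, and hence contains $B_H(z,F)$.

For every $a\ge0$ we thus have
$$A_a\subseteq W_a\subseteq\{(6a-2)F\le h\le(6a+8)F\}. \tag{3}$$
One new pair is $(\bigcup W_a,\bigcup U_a)$, with the unions taken over all $H$ and all even $a$. The other uses odd $a$. By (3), two sets $W_a$ of the same parity in the same $H$ differ in $h$ by at least $2F$. So they are disjoint and nonadjacent.

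*Property (a).* If $u\in U_a$, then $B(u,\Delta)\subseteq B_H(u,F)\subseteq A_a$.

*Property (b).* Let $x,y$ lie in one new set $W$, with $d(x,y)\le\gamma$. By the old (b), they are joined in some $H$ by a path $Q$ of length at most $s$. So they lie in the same $W_a$.

Recall that $W_a\setminus A'_a$ is a union of components of $H\setminus A'_a$. If $Q$ avoids $A'_a$, it therefore lies in $W_a$. Otherwise, the parts of $Q$ up to its first vertex in $A'_a$ and from its last such vertex onwards lie in $W_a$. Replace the middle part by a path in $A'_a$ of length at most $Ls$. In both cases $d_{W_a}(x,y)\le2Ls$.

*Property (c).* Suppose the new (c) fails. A model is connected, so it lies in one $W_a$. It has $r-t-1\ge2$ branch sets, containing balls $B_{W_a}(u_i,8F)$ with $u_i\in U_a$. If $a=0$, all these balls contain $z$, which is impossible.

So $a\ge1$. Follow a shortest path in $H$ from $u_i$ to $z$ until it first leaves $W_a$. By (3), the part inside $W_a$ has length less than $8F$, so it lies in the branch set of $u_i$. The next vertex has $h<(6a+6)F$ and lies outside $W_a\supseteq A_a$. It therefore belongs to $Z_a$.

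Thus $Z_a$ is disjoint from, and adjacent to, all the branch sets. The branch set of $u_i$ contains $B_H(u_i,F)$, because this ball lies in $A_a$ and so equals $B_{W_a}(u_i,F)$. Also $Z_a\supseteq B_H(z,F)$. Adding $Z_a$ to the model contradicts the old (c).

*The final families.* Let $t=r-2$. Two vertices of $U$ in the same component of $W$ have $d_W\le2F$. Otherwise their $F$-balls are disjoint, and extending one of them along a path gives a $K_2$-model forbidden by (c).

In each component of $W$ that meets $U$, choose $u\in U$ and output $B_W(u,3F)$. These sets form the family of $(W,U)$. Each has diameter at most $6F\le8^{r-1}\Delta$. Property (b) gives statement 2, and (a) gives statement 3. ∎

Separated covers give hierarchies by a standard merging argument; see for example [LPTT]. Put $\beta=8^r$.

**Lemma 6.** Let $\mu\ge\beta(2L)^{r-2}$, $\Delta_0>0$ and $\Delta_i=\mu^i\Delta_0$. There are $2^{r-2}$ sequences $\mathcal P_0,\mathcal P_1,\dots$ of partitions of $V$ with the following properties.

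1. In each sequence, $\mathcal P_0$ consists of singletons, $\mathcal P_{i-1}$ refines $\mathcal P_i$, and the parts of $\mathcal P_i$ have diameter at most $\beta\Delta_i$.
2. For every $v$ and $i\ge1$, the ball $B(v,2\Delta_i)$ lies in a part of $\mathcal P_i$ in at least one sequence.

*Proof.* Apply Lemma 5 with parameter $2\Delta_i$, and give its $j$th family to the $j$th sequence. For each set in the family, merge all parts of $\mathcal P_{i-1}$ that meet it. Keep the other parts unchanged.

No part meets two sets, since $\beta\Delta_{i-1}\le\Delta_i/(2L)^{r-2}$. A merged part has diameter at most $2\cdot8^{r-1}\Delta_i+2\beta\Delta_{i-1}\le\beta\Delta_i$. ∎

## 4. Centers near all short paths

In Sections 4 and 5, let $0<\varepsilon\le1/8$. A *cluster at scale $\Delta$* is a set $K$ with a *center* $c\in K$ such that $d_K(c,v)\le2\Delta$ for all $v\in K$. It *serves* a path $P$ of $G$ if
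$$\ell(P)\le\Delta,\qquad B(P,\varepsilon\Delta)\subseteq K,\qquad d_K(c,P)\le3\varepsilon\Delta .$$

**Lemma 7.** Let $X\subseteq V$ be connected and partitioned into cells of diameter at most $\rho\le\varepsilon\Delta/(6rL)$. There are $\tau=\lfloor(74r/\varepsilon)^{r-1}\rfloor$ partitions of $X$ into clusters at scale $\Delta$ such that:

1. every cluster is a union of cells;
2. every path $P$ with $\ell(P)\le\Delta$ and $B(P,\varepsilon\Delta)\subseteq X$ is served by one of the clusters.

*Proof.* Put $\delta=\varepsilon\Delta$ and $\gamma=\delta/(2r)$. Then $3L\rho\le\gamma$.

**Step 1: supernodes.** We recursively partition $X$ into *supernodes*. A *state* consists of a nonempty connected union of cells $H$ and a list $(\eta_1,\dots,\eta_k)$ of supernodes, oldest first. The listed supernodes are unions of cells outside $H$. They form a $K_k$-model and contain every neighbor of $H$ in $X\setminus H$.

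Start with $H=X$ and the empty list. In each state, perform one of two steps.

- *Creation.* Suppose every listed supernode is adjacent to $H$. Then $k\le r-2$. Choose $z\in H$, and for each $j$ take a shortest path in $H$ from $z$ to a neighbor of $\eta_j$. If $k=0$, take the one-vertex path $z$. These paths form the *skeleton* of a new supernode, which consists of all cells they meet. Append it to the list.

- *Deletion.* Otherwise delete from the list some $\eta_j$ that is not adjacent to $H$. If $j<k$, the supernodes $\eta_{j+1},\dots,\eta_k$ *grow*, as follows. Apply Lemma 3 with $S=Z=\eta_{j+1}\cup\dots\cup\eta_k$, $Y=S\cup H$ and $t=\gamma$. Round by round, add the cells of each lane to the supernode in which its exit ends.

Then recurse on every component of the unassigned part of $H$, giving each its own copy of the new list. The conditions on states are preserved. The recursion terminates because creation shrinks $H$ and deletion shortens the list.

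At the end, a supernode is the union of its copies. Order the supernodes by creation time in a depth-first execution. Let $X_\eta$ be the union of $\eta$ and all younger supernodes. We record three facts.

**(F1)** Along a branch of the recursion, each supernode grows at most $r-2$ times. Indeed, it starts at a position at most $r-1$ in the list, and its position decreases whenever it grows.

**(F2)** Every vertex of $\eta$ is within distance $\delta$ of the skeleton, in $d_\eta$. To see this, apply (1) and replace each jump by a path inside its cell. One growth then increases the distance bound by at most $\gamma+(2L+1)\rho\le2\gamma$. The total is at most $\rho+2(r-2)\gamma\le\delta$.

**(F3)** If $\eta$ was created in $H$, every path in $X_\eta$ starting in $\eta$ stays in $H$. Indeed, $\eta\subseteq H$, and the neighbors of $H$ lie in older supernodes. In particular, the skeleton consists of at most $r-2$ shortest paths of $X_\eta$.

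**Step 2: few supernodes are near a vertex.** Say that $\eta$ *threatens* $v$ if $v\in B_{X_\eta}(\eta,4\Delta)$. Put $q=\lfloor8r^2/\varepsilon\rfloor$. We show that at most
$$\theta=\binom{q+r-1}{r-2}\le\Big(\frac{e(q+r-1)}{r-2}\Big)^{r-2}\le(74r/\varepsilon)^{r-2}$$
supernodes threaten a given $v$.

Let $H_0\supseteq\dots\supseteq H_{t^*}$ be the sets of the successive states containing $v$. Step $t$ is the step performed in state $t$. By (F3), every supernode threatening $v$ is created at one of these steps. At most $r-1$ of them are listed in state $t^*$ or created at step $t^*$. Each other one, $\eta$, is deleted at some step $t_0<t^*$.

For such an $\eta$ and $t_0\le t\le t^*$, let $p_t$ be one plus the number of supernodes listed in state $t$ that are older than $\eta$. Call a step $t\in[t_0,t^*)$ a *hit* if it deletes a position $j\le p_t$. Step $t_0$ is the first hit.

*There are at most $q$ hits.* Let $Q$ be a path in $X_\eta$ from $\eta$ to $v$ of length at most $4\Delta$. Its first vertex is outside $H_{t_0}$, since no vertex of $H_{t_0}$ is ever added to $\eta$. For $t\ge t_0$, let $x_t$ be the last vertex of $Q$ outside $H_t$. As $t$ increases, $x_t$ moves weakly forward along $Q$.

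The vertex $x_t$ is a neighbor of $H_t$ and lies in $X_\eta$. So it belongs to a listed supernode at a position at least $p_t$. At a hit, this supernode is not the deleted one, because it is adjacent to $H_t$. Hence it comes after the deleted one, and it grows. Taking $t=t_0$ also shows that $p_{t_0}\le r-2$.

At a hit $t$, the subpath of $Q$ from $x_t$ to the successor of $x_{t+1}$ is longer than $\gamma$. Otherwise the growth would have removed that successor from $H_t$.

An edge $xy$ of $Q$, directed towards $v$, lies on this subpath only if $x=x_t$ or $x_t<x\le x_{t+1}$ in the order of $Q$. The first case occurs for at most $r-2$ hits, by (F1). The second occurs for at most one. So the number of hits is at most $(r-1)\cdot4\Delta/\gamma$, and hence at most $q$.

*Encoding.* The *code* of $\eta$ is the sequence of values $p_t$ at its hits, followed by $p_{t^*}$. The value $p_t$ changes only at hits. A deletion at position $j$ has the following effect:

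- if $j<p_t$, then $p_{t+1}=p_t-1\ge j$;
- if $j=p_t$, then $p_{t+1}=p_t=j$;
- if $j>p_t$, then $p_{t+1}=p_t<j$.

So step $t$ is a hit exactly when it deletes a position $j\le p_{t+1}$. Reading the steps backwards from $t^*$, we can therefore recover all the hits from the code. The earliest hit determines $\eta$, as the supernode deleted at that step.

Distinct supernodes thus have distinct codes. A code is a nonincreasing sequence over $\{1,\dots,r-2\}$ of length between 2 and $q+1$. There are $\theta-(r-1)$ such sequences, which proves the bound.

**Step 3: clusters.** On each skeleton path choose a maximal set of vertices at pairwise distance greater than $\delta$ along the path. For each chosen vertex $c$ of $\eta$, let $K_c$ be the union of the cells meeting $B_{X_\eta}(c,3\Delta/2)$. Then $K_c\subseteq X_\eta$, and $K_c$ is a cluster at scale $\Delta$ with center $c$.

Order the centers by the age of their supernodes, oldest first. Suppose $K_c$ meets $K_{c'}$, where $c'\in\eta'$ comes no later than $c$. Both clusters lie in $X_{\eta'}$, so $d_{X_{\eta'}}(c,c')\le4\Delta$.

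Given $c$, Step 2 leaves at most $\theta$ choices for $\eta'$. By (F3), each skeleton path of $\eta'$ contains at most $8/\varepsilon+1\le9/\varepsilon$ possible centers $c'$. So there are at most $9r\theta/\varepsilon\le(74r/\varepsilon)^{r-1}$ choices for $c'$, including $c$ itself.

Greedy coloring therefore splits the clusters into $\tau$ families of disjoint sets. Complete each family to a partition of $X$ by adding the uncovered cells, with arbitrary centers.

Finally, let $P$ be as in the statement. Let $\eta$ be the oldest supernode meeting $B(P,\delta)$, so that $B(P,\delta)\subseteq X_\eta$. By (F2), some center $c$ of $\eta$ has $d_{X_\eta}(c,P)\le3\delta$. Hence
$$B(P,\delta)\subseteq B_{X_\eta}(c,\Delta+4\delta)\subseteq K_c .$$
The middle set also contains a shortest path of $X_\eta$ from $c$ to $P$. So $K_c$ serves $P$. ∎

## 5. From a hierarchy to spanning trees

We first give a known VC-dimension argument [CEV, BT] in the form we need.

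**Lemma 8.** Given at most $M$ balls in a connected weighted $K_r$-minor-free graph, the vertices realize at most $(M+1)^{r-1}$ patterns of membership in these balls.

*Proof.* The Sauer–Shelah lemma states that a set system on $m$ elements that shatters no $r$ elements has at most $\sum_{k<r}\binom mk\le(m+1)^{r-1}$ members. So it suffices to rule out $r$ balls, with centers $c_i$ and radii $t_i$, for which all $2^r$ patterns occur.

Given such balls, put $f_i(x)=d(x,c_i)-t_i$. Assign each vertex to the index minimizing $f_i$, breaking ties by the smallest index. Along a shortest path towards $c_i$, no difference $f_k-f_i$ decreases. Region $i$ is nonempty, because some vertex lies only in ball $i$. It is therefore connected and contains $c_i$.

For $i\ne j$, take a vertex lying in exactly balls $i$ and $j$. There $f_i,f_j\le0<f_k$ for all other $k$. Its shortest paths to $c_i$ and $c_j$ thus stay in regions $i$ and $j$, so these regions are adjacent. The regions form a $K_r$-model, a contradiction. ∎

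Let $N$ be the least positive integer with
$$(45N/\varepsilon^2+1)^{2r}\,e^{-\varepsilon N/9}<1. \tag{4}$$
Then $N=O\big((r/\varepsilon)\log(r/\varepsilon)\big)$.

**Proposition 9.** Let $\mu\ge60L/\varepsilon$ and $\Delta_i=\mu^i\Delta_0$. Let $\mathcal Q_0,\dots,\mathcal Q_I$ be partitions of $V$, each refining the next, with $\mathcal Q_0$ the singletons and $\mathcal Q_I=\{V\}$. Suppose the parts of $\mathcal Q_i$ are clusters at scale $\Delta_i$. Then there are spanning trees $T_1,\dots,T_N$ of $G$ such that, for every $i$ and $X\in\mathcal Q_i$:

- (a) $d_{T_j}(u,v)\le26\Delta_i$ for all $u,v\in X$ and all $j$;
- (b) for each $u$–$v$ path $P$ served by $X$, some $j$ satisfies $d_{T_j}(u,v)\le\ell(P)+19\varepsilon\Delta_i$.

*Proof.* A *highway* for $X\in\mathcal Q_i$ is a path $\pi$ of $G$ that has both ends in $X$ and is a shortest path in $G[X]\cup\pi$. This graph consists of $G[X]$ and the vertices and edges of $\pi$. The highway may leave $X$, but $\ell(\pi)\le4\Delta_i$. A *completion* of $(X,\pi)$ is a spanning tree of $G[X]\cup\pi$ that contains $\pi$ and has diameter at most $26\Delta_i$.

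We prove the following by induction on $i$.

> For every $X\in\mathcal Q_i$ and all highways $\pi_1,\dots,\pi_N$ for $X$, there are completions $T_j$ of $(X,\pi_j)$ that satisfy (a) and (b) for $X$ and all its descendants.

The case $i=0$ is trivial. The case $X=V$, with one-vertex highways, is the proposition.

Let $i\ge1$, and let $c$ be the center of $X$. Write $\Delta=\Delta_i$ and $\delta=\varepsilon\Delta$. The cells will be the *children* of $X$, that is, its parts in $\mathcal Q_{i-1}$. They have diameter at most $\rho=4\Delta_{i-1}$, and their completions have diameter at most $\sigma=26\Delta_{i-1}$. By the choice of $\mu$,
$$(L+1)(\rho+\sigma)\le\delta. \tag{5}$$

**Step 1: constructions for one highway.** Fix a highway $\pi$, and let $S_\pi$ be the union of the cells it meets. We regard $\pi$ as an additional lane. There are two kinds of construction.

- *Rooting at $a\in V(\pi)\cap X$.* Apply Lemma 3 with $Y=X$, $S=S_\pi$, $Z=\{a\}$ and $t=4\Delta$.

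- *Rooting at the center,* available if $c\notin S_\pi$. Regard the one-vertex path $c$ as a lane. First apply Lemma 3 with $Y=X\setminus S_\pi$, with $S$ the cell of $c$, and with $Z=\{c\}$ and $t=2\Delta$. Call the resulting set $S'$. Then apply it with $Y=X$, $S=Z=S'\cup S_\pi$ and $t=2\Delta$.

In both constructions, every child is met by exactly one lane. Give the child the subpath of this lane between its first and last vertices in the child. This is a highway for the child, because the lane is a shortest path in a graph containing both the lane and the child's induced subgraph.

Take arbitrary completions of the children with these highways. Let $T$ be their union with all lanes and exits.

Each completion meets its lane exactly in its highway, and its other vertices lie in its own child. So it only attaches pendant trees to the lane. A lane together with the completions of its children is therefore a tree, and these trees are vertex-disjoint for different lanes. Each exit attaches one of them to an earlier one.

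Thus rooting at $a$ gives a spanning tree of $G[X]\cup\pi$. Rooting at the center gives a spanning forest with two components, one containing $c$ and the other $\pi$. In that case, add to $T$ an edge of $G[X]$ of length at most $2\Delta$ joining the components. A shortest path in $X$ from $c$ to an end of $\pi$ contains such an edge.

*Distances when rooting at $a$.* Put $h=d_X(a,\cdot)$. Each jump of an itinerary costs at most $\sigma$ in $T$. By (1), every $v\in X$ reaches some $v'\in S_\pi$ at cost at most $h(v)-h(v')+L(\rho+\sigma)$.

Let $x$ be a vertex of $\pi$ in the cell of $v'$. Then $d_T(v',x)\le\sigma$. Since $\pi$ is a highway, its subpath from $x$ to $a$ has length at most $h(x)\le h(v')+\rho$. By (5),
$$d_T(v,a)\le d_X(v,a)+\delta\qquad(v\in X). \tag{6}$$
All vertices of $T$ are within $5\Delta$ of $a$, so $T$ is a completion.

*Distances when rooting at the center.* In the same way, (1) and (5) give
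$$d_T(v,c)\le d_{X\setminus S_\pi}(v,c)+\delta\le3\Delta\qquad(v\in S'). \tag{7}$$
By the second application of Lemma 3, every vertex of $X$ reaches $S'\cup S_\pi$ within its own component at cost at most $2\Delta+\delta\le3\Delta$. The component of $c$ therefore has diameter at most $12\Delta$. The component of $\pi$ has diameter at most $4\Delta+2\sigma+6\Delta\le12\Delta$. With the joining edge, $T$ has diameter at most $26\Delta$, so it is a completion.

**Step 2: a short list of options.** Choose a maximal subset of $V(\pi)\cap X$ whose vertices are at pairwise distance greater than $\delta/2$ along $\pi$. Add a vertex $b\in V(\pi)\cap X$ minimizing $d_X(c,b)$. Call these vertices the *portals* of $\pi$.

The *options* for $\pi$ are to root at a portal or, if available, at the center. There are at most $8/\varepsilon+3\le9/\varepsilon$ options.

We claim that every $u$–$v$ path $P$ served by $X$ satisfies at least one of the following:

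- (I) Some portal $a$ has $d_X(u,a)+d_X(a,v)\le\ell(P)+14\delta$.
- (II) Rooting at the center is available and gives $d_T(u,v)\le\ell(P)+8\delta$.

Let $J$ be a path in $X$ from $c$ to $P$ of length at most $3\delta$.

Suppose $P$ meets $S_\pi$. Then some $x\in V(\pi)\cap X$ has $d_X(x,P)\le\rho\le\delta/2$. Some portal $a$ is within $\delta/2$ of $x$ along $\pi$. This piece of $\pi$ lies in $B(P,\delta)$, which is contained in $X$ because $X$ serves $P$. So $d_X(a,P)\le\delta$, and (I) holds.

Suppose $J$ meets $S_\pi$. Then $d_X(c,b)\le3\delta+\rho$. So $d_X(b,P)\le7\delta$, and (I) holds.

Otherwise $P$ and $J$ lie in $X\setminus S_\pi$, and in particular $c\notin S_\pi$. In $X\setminus S_\pi$, the distances from $c$ to $u$ and to $v$ are each at most $\Delta+3\delta\le2\Delta$, so $u,v\in S'$. Their sum is at most $\ell(P)+6\delta$. Now (7) gives (II).

**Step 3: choosing options for all $N$ highways.** The *type* of a served $u$–$v$ path $P$ records $\lceil\ell(P)/\delta\rceil$ and, for every portal $a$ of every $\pi_j$, the two numbers
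$$\lceil d_X(u,a)/\delta\rceil\quad\text{and}\quad\lceil d_X(v,a)/\delta\rceil .$$

Distances in $X$ are at most $4\Delta$. So the rounded distances of a vertex are determined by its membership in the balls $B_X(a,k\delta)$, for portals $a$ and integers $0\le k\le4/\varepsilon$. There are at most $M=45N/\varepsilon^2$ such balls, all in the same graph $G[X]$. By Lemma 8, the number of types is at most
$$(M+1)^{2(r-1)}(1/\varepsilon+2)\le(M+1)^{2r}.$$

Call an option for $\pi_j$ *good* for a type if it guarantees $d_T(u,v)\le\ell(P)+19\delta$ for all served paths of that type, whatever completions the children use. Every type has a good option for every $j$:

- If some path of the type satisfies (I) for $\pi_j$ with portal $a$, then every path of the type satisfies $d_X(u,a)+d_X(a,v)\le\ell(P)+17\delta$. By (6), rooting at $a$ is good.
- Otherwise every path of the type satisfies (II), and rooting at the center is good.

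Choose an option for each $\pi_j$ uniformly and independently. A given type receives no good option with probability at most $(1-\varepsilon/9)^N$. By (4) and the union bound, some choice gives every type a good option. Fix such a choice.

This choice hands $N$ highways to each child. Apply the induction hypothesis to each child, and assemble $T_j$ from the $j$th completions as in Step 1. Properties (a) and (b) hold for $X$ by Steps 1 and 3. They continue to hold for its descendants, because the children's $j$th completions are subtrees of $T_j$. ∎

## 6. Proofs of the theorems

Rescale the lengths so that the shortest edge has length 2. Given scales $\Delta_i=\mu^i\Delta_0$, let $I$ be an index with $\Delta_I>\mu\cdot\operatorname{diam}(G)$.

**Proof of Theorem 1.** We obtain stretch $1+38\varepsilon$ for $\varepsilon\le1/8$. Replacing $\varepsilon$ by $\varepsilon/38$ then gives the theorem.

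Let $\mu=2^m$ be the least power of two with
$$\mu\ge3r\beta(2L)^{r-2}/\varepsilon .$$
Then $m=O(r\log\log n+\log(1/\varepsilon))$. This $\mu$ meets the requirements of Lemma 6 and Proposition 9. It also satisfies $\beta/\mu\le\varepsilon/(6rL)$.

For each $s\in\{0,\dots,m-1\}$, apply Lemma 6 with $\Delta_0=2^{-s}$. Fix one of the resulting sequences $(\mathcal P_i)$. For $1\le i<I$ and $X\in\mathcal P_i$, apply Lemma 7 at scale $\Delta_i$, using the parts of $\mathcal P_{i-1}$ inside $X$ as cells. Their diameter is at most $\beta\Delta_{i-1}\le\varepsilon\Delta_i/(6rL)$, as required.

For $1\le k\le\tau$, let $\mathcal Q^k_i$ be the union, over $X\in\mathcal P_i$, of the $k$th partitions so obtained. Put $\mathcal Q^k_0=\mathcal P_0$ and $\mathcal Q^k_I=\{V\}$, with an arbitrary center. For $1\le i<I$, the partition $\mathcal P_{i-1}$ refines $\mathcal Q^k_i$, which refines $\mathcal P_i$. Hence each $\mathcal Q^k_i$ refines $\mathcal Q^k_{i+1}$, and Proposition 9 gives $N$ spanning trees for each $k$.

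Over all $s$, all sequences and all $k$, the number of trees is at most
$$m\cdot2^{r-2}\cdot\tau\cdot N\le(Cr/\varepsilon)^r\log(2/\varepsilon)\log(\varepsilon^{-1}\log n)$$
for a suitable absolute constant $C$.

Let $P$ be a shortest path between distinct vertices $u$ and $v$. Let $\Delta\ge2$ be the power of two with $d(u,v)\le\Delta<2d(u,v)$. Then $\Delta=\Delta_i$ for some $s$ and some $1\le i<I$.

By Lemma 6, the set $B(P,\varepsilon\Delta)\subseteq B(u,2\Delta)$ lies in a part of $\mathcal P_i$ in one of the sequences. By Lemma 7, a cluster of some $\mathcal Q^k_i$ serves $P$. By Proposition 9(b), one of our trees satisfies
$$d_T(u,v)\le d(u,v)+19\varepsilon\Delta\le(1+38\varepsilon)\,d(u,v).\qquad∎$$

**Proof of Theorem 2.** Take $\mu=\beta(2L)^{r-2}\ge480L$. For each $s\in\{0,\dots,t-1\}$, apply Lemma 6 with $\Delta_0=\mu^{-s/t}$.

With arbitrary centers, the parts of $\mathcal P_i$ are clusters at scale $\beta\Delta_i$. Apply Proposition 9 with these scales and $\varepsilon=1/8$ to $\mathcal P_0,\dots,\mathcal P_{I-1},\{V\}$, and keep only one of its trees. This gives $2^{r-2}t$ trees in total.

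For $u\ne v$, there are $s$ and $1\le i<I$ with $d(u,v)\le\Delta_i\le\mu^{1/t}d(u,v)$. In one of the sequences, $u$ and $v$ share a part of $\mathcal P_i$. By Proposition 9(a), their stretch in the corresponding tree is at most
$$26\beta\mu^{1/t}=2^{O(r)}(\log n)^{2(r-2)/t}.\qquad∎$$
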